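\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{{\mathbb T^2}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\hn}{\mathcal H_N}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\moy}[1]{\langle #1\rangle}

\begin{document}

\title[Partially open quantum maps and Hadamard's inequality]
{Weyl laws for partially open quantum maps via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schenck proved that most eigenvalues of a damped quantum Anosov map on the torus lie within $(\log h^{-1})^{-1/2+\eps}$ of a fixed circle. We give a short proof, in which Hadamard's determinant inequality is applied to an orthonormal basis of wave packets. It uses neither singular values nor functional calculus, and it shows that the mean distance of the eigenvalues to the circle is $\cO((\log h^{-1})^{-1/2})$.
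\end{abstract}

\maketitle

\section{Introduction}

In a cavity whose walls absorb or transmit part of a wave, every mode decays in time. At high frequency, a wave packet follows a ray and loses a fraction of its amplitude at each reflection, so one expects the decay rates of the modes to be related to averages of this loss along rays. Damped quantum maps \cite{kns,ns} are a finite dimensional model of this situation.

The model is built from a smooth symplectic diffeomorphism $\ka$ of the torus $\T=(\R/\Z)^2$ and a smooth, complex valued, nowhere vanishing damping function $a$ on $\T$. For $h=N^{-1}$, $N\in\N$, a smooth function $f$ is quantized into an $N\times N$ matrix $\Op(f)$. The map $\ka$ is quantized into a unitary matrix $U=U_h(\ka)$, which satisfies
\begin{equation}\label{e:egorov}
\|U^{-1}\Op(f)\,U-\Op(f\circ\ka)\|\le C_f\,h
\end{equation}
for each fixed $f\in C^\infty(\T)$. Nothing else about $U$ will be used. In \S\ref{s:dyn} we check \eqref{e:egorov} for the standard quantization, which is the one adopted in \cite{sch}. The damped quantum map is
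\[
M=M_h(a,\ka)=\Op(a)\,U,
\]
and $\lambda_1,\dots,\lambda_N$ are its eigenvalues, repeated according to algebraic multiplicity. The usual normalization $|a|\le1$ will not be needed. With $\mu$ the Lebesgue measure, put
\[
a_n=\prod_{i=1}^n|a\circ\ka^i|^{1/n},\qquad
\moy a=\exp\int_\T\log|a|\,d\mu .
\]

Our first statement compares the moduli of the eigenvalues with the values of $a_n$, without any assumption on the dynamics.

\begin{thm}\label{th:comp}
There exist $\tau,h_0>0$ such that, for $h\le h_0$, the matrix $M$ is invertible and
\begin{equation}\label{e:comp}
h\sum_{j=1}^N\big|\log|\lambda_j|-s\big|\le\int_\T|\log a_n-s|\,d\mu+\frac3n
\end{equation}
for every $s\in\R$ and every integer $1\le n\le\tau\log h^{-1}$.
\end{thm}

By Birkhoff's theorem, $a_n$ has a limit almost everywhere. Let $r_-$ and $r_+$ be the essential infimum and supremum of this limit. They both equal $\moy a$ when $\ka$ is ergodic. Using \eqref{e:comp} at fixed times, we recover Theorems 1.1 and 1.2(i) of \cite{sch}.

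\begin{cor}\label{c:strip}
For every $\delta>0$,
\[
\lim_{h\to0}h\,\#\{j:\ r_--\delta\le|\lambda_j|\le r_++\delta\}=1 .
\]
\end{cor}

Using \eqref{e:comp} at the largest admissible time, we obtain the main theorem.

\begin{thm}\label{th:width}
If $\ka$ is Anosov, there is $C>0$ such that, for small $h$,
\begin{equation}\label{e:mean}
h\sum_{j=1}^N\big||\lambda_j|-\moy a\big|\le\frac{C}{\sqrt{\log h^{-1}}}\,.
\end{equation}
In particular, for every $\eps>0$,
\begin{equation}\label{e:width}
\lim_{h\to0}h\,\#\Big\{j:\ \big||\lambda_j|-\moy a\big|\le(\log h^{-1})^{-\frac12+\eps}\Big\}=1 .
\end{equation}
\end{thm}

The limit \eqref{e:width} is the main result of Schenck \cite[Theorem 1.3]{sch}, announced in \cite{ns}. The bound \eqref{e:mean} is slightly stronger, since it allows the factor $(\log h^{-1})^\eps$ to be replaced by any function tending to infinity. We do not treat the angular distribution or the large deviation bound, which are also studied in \cite{sch}.

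Schenck identifies $(M^{\dagger n}M^n)^{1/2n}$ with a pseudodifferential operator for $n$ of order $\log h^{-1}$. He then passes from singular values to eigenvalues by Weyl's inequalities, and repeats the argument for $M^{-1}$. This requires a calculus and an Egorov theorem for $h$-dependent symbols, the sharp G\aa rding inequality, and a functional calculus with $h$-dependent cutoffs. For the damped wave equation, concentration of the decay rates is due to Sj\"ostrand \cite{sjo}. It was made quantitative for Anosov flows by Anantharaman \cite{ana} and by Gong \cite{gong}, who obtained the analogue of \eqref{e:width} with a strong bound on the exceptional set; see also the survey \cite{non}. These works average the damping by a pseudodifferential conjugation, construct a trace class perturbation, and count zeros of a determinant by Jensen's formula.

The present proof rests on the observation that an upper bound for the determinant $|\det(M^n-z)|$ only requires the lengths of the columns of $M^n$ in some orthonormal basis. In a basis of wave packets, the column attached to a point $x$ has length at most $2a_n(x)^n$, by iteration of a one-step estimate. This controls the large eigenvalues. The small ones are then controlled by the value of $\det M$. Only functions independent of $h$ are ever quantized.

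The ingredients are all familiar. The comparison with $a_n$ at a logarithmic time, followed by a variance estimate, is taken from \cite{sch}, and has a precedent in Zelditch's work on quantum ergodicity \cite{zel}. Jensen's formula plays a similar role in \cite{sjo,ana,gong}. The damping of a wave packet along its orbit is described in \cite{ns,non}, and much finer propagation results up to logarithmic times are known \cite{cr,bodb}. Our use of Hadamard's inequality is close in spirit to the Berezin--Lieb inequality for coherent states \cite{ber,lieb}. We have not found these ingredients combined in this way elsewhere. Apart from textbook facts, the only result used without proof is the decay of correlations for the classical map, which is also an input of \cite{sch}.

Section \ref{s:setting} describes the quantization and the wave packets. Theorem \ref{th:comp} and its corollary are proved in Section \ref{s:density}, and Theorem \ref{th:width} in Section \ref{s:anosov}. Constants may depend on $a$, $\ka$ and the constants in \eqref{e:egorov}, but never on $h$, $n$, $s$ or a point of $\T$.

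\section{Quantum mechanics on the torus}\label{s:setting}

\subsection{The quantum torus}
The space of states is $\hn=\ell^2(\Z/N\Z)$. It carries the two unitary operators
\[
(Z\psi)(j)=e^{2\pi ihj}\psi(j),\qquad (X\psi)(j)=\psi(j+1).
\]
For $k\in\Z^2$ and $x=(q,p)\in\T$, let $e_k(x)=e^{2\pi ik\cdot x}$. The Weyl quantization of a smooth function $f=\sum_k\hat f(k)e_k$ is
\[
\Op(f)=\sum_{k\in\Z^2}\hat f(k)\,T_k,\qquad T_k=e^{i\pi hk_1k_2}Z^{k_1}X^{k_2};
\]
see \cite{bdb}. Thus $Z$ and $X$ quantize $e^{2\pi iq}$ and $e^{2\pi ip}$. From $XZ=e^{2\pi ih}ZX$ we get
\begin{equation}\label{e:weyl}
T_kT_l=e^{i\pi h\omega(k,l)}\,T_{k+l},\qquad\omega(k,l)=k_2l_1-k_1l_2 .
\end{equation}
The $T_k$ are unitary, and the Fourier coefficients of smooth functions decay rapidly. Summing the series therefore gives
\begin{equation}\label{e:calc}
\|\Op(f)\|\le\sum_k|\hat f(k)|,\qquad\|\Op(f)\Op(g)-\Op(fg)\|\le C_{f,g}\,h .
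\end{equation}
In particular, both $\|M\|$ and $\max|a|$ are at most $B=\sum_k|\hat a(k)|$.

\subsection{Quantum dynamics}\label{s:dyn}
We recall why the standard quantization satisfies \eqref{e:egorov}. A reader who takes \eqref{e:egorov} as the definition of a quantization can skip this subsection.

One writes $\ka=L\circ t_v\circ\phi_1$, where $L\in SL(2,\Z)$, $t_v$ is a translation, and $\phi_t$ is the flow of a smooth real Hamiltonian $H_t$. One then sets $U=U_h(L)U_h(t_v)\,\mathcal U_1$; see \cite{kmr,sch}. It is enough to treat the affine and Hamiltonian factors separately.

By construction, $U_h(L)U_h(t_v)$ conjugates $\Op(f)$ exactly into $\Op(f\circ L\circ t_{v_h})$, where $v_h=v+\cO(h)$. Replacing $v_h$ by $v$ multiplies the $k$-th Fourier coefficient by $1+\cO(h|k|)$, so it changes the operator by $\cO(h)$.

The last factor is defined by $\partial_t\,\mathcal U_t=-\frac{2\pi i}h\Op(H_t)\,\mathcal U_t$ and $\mathcal U_0=I$. Put $\{H,g\}=\partial_pH\,\partial_qg-\partial_qH\,\partial_pg$. By \eqref{e:weyl},
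\[
\tfrac{2\pi i}h[T_k,T_l]=-\tfrac{4\pi}h\sin\big(\pi h\omega(k,l)\big)T_{k+l}
=\Op(\{e_k,e_l\})+\cO(h^2|k|^3|l|^3).
\]
Hence $\frac{2\pi i}h[\Op(H_t),\Op(g)]=\Op(\{H_t,g\})+\cO(h^2)$, uniformly for $t\in[0,1]$ and $g$ in a bounded subset of $C^\infty(\T)$. The functions $f_t=f\circ\phi_1\circ\phi_t^{-1}$ satisfy $\partial_tf_t+\{H_t,f_t\}=0$, so the derivative of $\mathcal U_t^{-1}\Op(f_t)\,\mathcal U_t$ is $\cO(h^2)$. Integrating over $[0,1]$ gives \eqref{e:egorov} for $\phi_1$.

\subsection{Wave packets}
We measure how far a unit vector $\psi\in\hn$ is from being localized at $x=(q,p)$ by
\[
D(\psi,x)=h+\|(Z-e^{2\pi iq})\psi\|+\|(X-e^{2\pi ip})\psi\| .
\]

\begin{lem}\label{l:loc}
There are a constant $K\ge1$ and, for each $f\in C^\infty(\T)$, a constant $C_f$, such that for all unit vectors $\psi$ and all $x\in\T$,
\begin{align}
\|(\Op(f)-f(x))\psi\|&\le C_f\,D(\psi,x),\label{e:loc}\\
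D(U\psi,\ka(x))&\le K\,D(\psi,x).\label{e:step}
\end{align}
\end{lem}

\begin{proof}
If $V,W$ are unitary and $|v|=|w|=1$, then
\begin{gather*}
\|(VW-vw)\psi\|\le\|(V-v)\psi\|+\|(W-w)\psi\|,\\
\|(V^{-1}-v^{-1})\psi\|=\|(V-v)\psi\| .
\end{gather*}
Applying this to the factors of $T_k$, we find
\[
\|(T_k-e_k(x))\psi\|\le\big(\pi|k_1k_2|+|k_1|+|k_2|\big)D(\psi,x).
\]
Multiplying by $|\hat f(k)|$ and summing gives \eqref{e:loc}. Next, by \eqref{e:egorov} and by \eqref{e:loc} for the function $f\circ\ka$,
\begin{align*}
\|(\Op(f)-f(\ka(x)))U\psi\|&\le\|(\Op(f\circ\ka)-f(\ka(x)))\psi\|+\cO(h)\\
&\le C_f'\,D(\psi,x).
\end{align*}
The two choices $f=e^{2\pi iq}$ and $f=e^{2\pi ip}$ give \eqref{e:step}.
\end{proof}

The usual block Fourier basis consists of localized states.

\begin{lem}\label{l:basis}
The torus can be partitioned into $N$ rectangles of area $h$, in bijection with the vectors of an orthonormal basis of $\hn$, so that the vector $\psi_x$ assigned to the rectangle containing $x$ satisfies
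\begin{equation}\label{e:init}
D(\psi_x,x)\le Ch^{1/4}\qquad\text{for all }x\in\T .
\end{equation}
\end{lem}

\begin{proof}
Cut $\{0,\dots,N-1\}$ into intervals whose lengths lie between $\frac12\sqrt N$ and $2\sqrt N$. For each such interval $J=\{b,\dots,b+\ell-1\}$ and each integer $0\le r<\ell$, pair the vector and the rectangle
\[
\psi(j)=\ell^{-1/2}e^{2\pi irj/\ell}\,\mathbf 1_J(j),\qquad
R=\big[hb,h(b+\ell)\big)\times\big[\tfrac r\ell,\tfrac{r+1}\ell\big).
\]
These vectors form an orthonormal basis, and the rectangles have area $h$ and tile $\T$. Let $x=(q,p)\in R$. Then $|hj-q|\le h\ell$ for $j\in J$, and $|p-r/\ell|\le1/\ell$. Moreover, $(X-e^{2\pi ir/\ell})\psi$ has at most two nonzero entries, at $b-1$ and $b+\ell-1$, each of modulus at most $2\ell^{-1/2}$. Therefore
\[
D(\psi,x)\le h+2\pi h\ell+3\ell^{-1/2}+2\pi\ell^{-1}\le Ch^{1/4}.\qedhere
\]
\end{proof}

\section{Eigenvalue density}\label{s:density}

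\subsection{The states $M^n\psi_x$}

\begin{prop}\label{p:column}
There is $\tau>0$ such that, for $1\le n\le\tau\log h^{-1}$ and all $x\in\T$,
\[
\|M^n\psi_x\|\le2\,a_n(x)^n .
\]
\end{prop}

\begin{proof}
Let $u_i=U^i\psi_x$. By \eqref{e:step} and \eqref{e:init}, $D(u_i,\ka^i(x))\le CK^ih^{1/4}$. Hence \eqref{e:loc} gives
\[
Mu_{i-1}=\Op(a)u_i=a(\ka^i(x))\,u_i+w_i,\qquad\|w_i\|\le CK^ih^{1/4}.
\]
With $P_0=1$ and $P_i=a(\ka(x))\cdots a(\ka^i(x))$, induction on $n$ yields
\[
M^n\psi_x=P_nu_n+\sum_{i=1}^nP_{i-1}M^{n-i}w_i .
\]
The first term has norm $|P_n|=a_n(x)^n\ge(\min|a|)^n$. The sum has norm at most $CnB^{n-1}K^nh^{1/4}$, which is at most $\Lambda^nh^{1/4}|P_n|$ for a suitable constant $\Lambda>1$. Take $\tau=1/(4\log\Lambda)$.
\end{proof}

\subsection{Radial spectral density}
Write $t^+=\max(t,0)$. The next lemma turns bounds on wave packets into bounds on eigenvalues.

\begin{lem}\label{l:had}
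If $A$ is an operator on $\hn$ with eigenvalues $\alpha_1,\dots,\alpha_N$, then
\begin{align}
h\log|\det A|&\le\int_\T\log\|A\psi_x\|\,d\mu(x),\label{e:had}\\
h\sum_j(\log|\alpha_j|)^+&\le\int_\T\log(1+\|A\psi_x\|)\,d\mu(x).\label{e:jensen}
\end{align}
\end{lem}

\begin{proof}
Hadamard's inequality bounds $|\det A|$ by the product of the lengths of the columns of $A$ in any orthonormal basis. In the basis of Lemma \ref{l:basis} this is \eqref{e:had}, because every rectangle has area $h$. Applying \eqref{e:had} to $A-e^{2\pi i\theta}$ gives
\[
h\sum_j\log|\alpha_j-e^{2\pi i\theta}|\le\int_\T\log(1+\|A\psi_x\|)\,d\mu(x).
\]
Now integrate over $\theta$, using Jensen's formula $\int_0^1\log|\alpha-e^{2\pi i\theta}|\,d\theta=(\log|\alpha|)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
We first bound $\det M$ from below. By \eqref{e:loc} and \eqref{e:init}, we have $\|\Op(1/a)\psi_x\|\le|a(x)|^{-1}(1+Ch^{1/4})$, so \eqref{e:had} gives
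\[
h\log|\det\Op(1/a)|\le-\log\moy a+Ch^{1/4}.
\]
By \eqref{e:calc}, all eigenvalues of $\Op(1/a)\Op(a)$ have modulus at least $1-Ch$. Since $|\det M|=|\det\Op(a)|$, it follows that for small $h$ the matrix $M$ is invertible and
\begin{equation}\label{e:det}
h\log|\det M|\ge\log\moy a-Ch^{1/4}.
\end{equation}

Take $\tau$ from Proposition \ref{p:column} and $1\le n\le\tau\log h^{-1}$. Set $t_j=\log|\lambda_j|-s$ and $g=\log a_n-s$. Since $\ka$ preserves $\mu$, we have $\int\log a_n\,d\mu=\log\moy a$, and \eqref{e:det} reads
\[
h\sum_jt_j\ge\int_\T g\,d\mu-Ch^{1/4}.
\]
On the other hand, \eqref{e:jensen} for $A=e^{-ns}M^n$ and Proposition \ref{p:column} give
\[
h\sum_jt_j^+\le\frac1n\int_\T\log(1+2e^{ng})\,d\mu\le\int_\T g^+\,d\mu+\frac{\log3}n .
\]
As $|t|=2t^+-t$, these two inequalities imply
\[
h\sum_j|t_j|\le\int_\T|g|\,d\mu+\frac{2\log3}n+Ch^{1/4}.
\]
Finally, $2\log3<3$ and $nh^{1/4}\le\tau h^{1/4}\log h^{-1}\to0$, so \eqref{e:comp} holds for small $h$.
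\end{proof}

\begin{proof}[Proof of Corollary \ref{c:strip}]
Let $s_\pm=\log r_\pm$. The distance from $t$ to $[s_-,s_+]$ is $d(t)=\frac12(|t-s_-|+|t-s_+|+s_--s_+)$. Averaging \eqref{e:comp} over $s=s_\pm$ gives, for each fixed $n$,
\[
\limsup_{h\to0}\,h\sum_jd(\log|\lambda_j|)\le\int_\T d(\log a_n)\,d\mu+\frac3n .
\]
The right side tends to $0$ as $n\to\infty$, by dominated convergence. Markov's inequality concludes the proof.
\end{proof}

\section{The Anosov case}\label{s:anosov}

We use the classical theorem on decay of correlations \cite{bow,liv} in the following form. If $\ka$ is a smooth area preserving Anosov diffeomorphism of $\T$, and $f\in C^\infty(\T)$ is real with mean zero, then there are $C,\rho>0$ such that
\begin{equation}\label{e:mix}
\Big|\int_\T f\cdot(f\circ\ka^m)\,d\mu\Big|\le Ce^{-\rho m}\qquad\text{for all }m\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:width}]
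Apply \eqref{e:mix} to $f=\log|a|-\log\moy a$. Since $\log a_n-\log\moy a=\frac1n\sum_{i=1}^nf\circ\ka^i$, the Cauchy--Schwarz inequality gives
\[
\Big(\int_\T|\log a_n-\log\moy a|\,d\mu\Big)^2\le\frac C{n^2}\sum_{i,i'=1}^ne^{-\rho|i-i'|}\le\frac{C'}n .
\]
Theorem \ref{th:comp} with $s=\log\moy a$ and $n=\lfloor\tau\log h^{-1}\rfloor$ therefore yields
\[
h\sum_j\big|\log|\lambda_j|-\log\moy a\big|\le\frac C{\sqrt{\log h^{-1}}}\,.
\]
The numbers $|\lambda_j|$ and $\moy a$ belong to $(0,B]$, where $|u-v|\le B|\log u-\log v|$. This proves \eqref{e:mean}. By Markov's inequality, the proportion of eigenvalues not counted in \eqref{e:width} is at most $C(\log h^{-1})^{-\eps}$, which tends to $0$.
\end{proof}

\end{document}
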